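\documentclass[amsmath,amssymb,10pt,prd,onecolumn,nofootinbib]{revtex4}
\begin{document}

\title{\bf Exact Rotating Black Holes in Kalb-Ramond Gravity: Constraining Parameters by the Field Equations and by EHT Observations of Sgr A* and M87*}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rotating power-law metric of Kalb-Ramond gravity, with hair amplitude $\gamma$ and exponent parameter $\lambda$, has often been compared with Event Horizon Telescope data, which leave $\lambda$ largely free. We show that the field equations fix $\lambda$. For a closed two-form at the minimum of its potential, and for generic couplings, the metric can be a solution only if it is Kerr or $\lambda=1$. No ansatz for the two-form is assumed. For $\lambda=1$ we construct the two-form explicitly at every spin and express $\gamma$ through its amplitude. This field is regular at the horizon but discontinuous on the axis. When the vacuum norm is zero, we also obtain asymptotically flat rotating black holes that are smooth on the axis and carry an arbitrary function on the sphere as hair. To our knowledge, these are the first exact non-Kerr rotating black holes of the four dimensional metric theory. We further prove that the usual pseudo-electric vacuum cannot support rotation, so that the known slowly rotating solution has no exact vacuum continuation. Finally, we obtain bounds on $\gamma$ from M87* and Sgr A* that hold for all spins.
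\end{abstract}
\maketitle

\section{Introduction}
General Relativity predicts that an isolated, uncharged black hole (BH) is described by the Kerr metric. Light that passes close enough to a BH is captured, and the captured directions form a shadow on the sky of a distant observer. The Event Horizon Telescope (EHT) has measured the angular scale of this shadow for M87* and Sgr A* \cite{M87,SgrA}. Such data test another theory of gravity only if a rotating solution of that theory is available.

Kalb-Ramond (KR) gravity couples a two-form \cite{KR} nonminimally to curvature, and a potential gives the two-form a vacuum value \cite{ABK}. Lessa et al. \cite{Lessa} proposed a static metric with a correction $\gamma/r^{2/\lambda}$. Kumar et al. \cite{Kumar} applied the Newman-Janis algorithm to it and compared the shadow with M87*. Zubair et al. \cite{Zubair} extended the comparison to Sgr A* and to twelve slices of the space $(a,\gamma,\lambda)$. They found broad allowed regions for M87* and no restriction from Sgr A* on their slices. Shadow constraints for this metric and for a charged relative have continued to appear \cite{Tokgoz,Nengroo}.

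Much less is known about the field equations. Yang et al. \cite{Yang} solved them for a static radial two-form and found a metric with no power-law term. Liu et al. \cite{Liu} showed that this ansatz excludes such a term, and extended the solution to first order in the spin. Murodov et al. \cite{Murodov} recently treated the rotating power-law metric only as an adopted background and left its exactness open. Ara\'ujo Filho \cite{Araujo} found an exact rotating BH in the Palatini version of the theory. There the connection is independent and the field equations differ from those of the metric theory used in Refs. \cite{Lessa,Kumar,Zubair}.

Our constructions draw on two earlier ideas. The first is that a coupling to the Ricci tensor is related to a deformation of the metric, as in the auxiliary metric method of Ref. \cite{Araujo}. The second is to align the matter field with a Kerr-Schild congruence. In vector-tensor theories, Filippini and Tasinato \cite{FT} obtained an exact rotating BH with a null vector field, and Fernandes \cite{Fernandes} found Kerr-Schild BHs containing a free angular function.

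Here we determine which rotating power-law metrics solve the metric theory, construct the solutions and constrain them. The second section gives the field equations and the obstruction to spinning up the static BH. The third section contains the condition $\lambda=1$, the exact rotating solutions and an estimate of the shadow size. The fourth section uses the EHT data, and the fifth concludes. The signature is $(-,+,+,+)$ and $G=c=1$.

\section{The Static Black Hole in Kalb-Ramond Gravity}
The action is \cite{ABK,Lessa,Zubair}
\begin{equation}
S=\int\sqrt{-g}\,d^4x\bigg[\frac{R+\xi_2N^{\mu\nu}R_{\mu\nu}+\xi_3B_{\mu\nu}B^{\mu\nu}R}{16\pi}-\frac{1}{12}H_{\alpha\mu\nu}H^{\alpha\mu\nu}-V\big(B_{\mu\nu}B^{\mu\nu}-2\sigma\big)\bigg], \label{action}
\end{equation}
where $N_{\mu\nu}=B_{\mu\alpha}B_\nu{}^\alpha$, $H=dB$ and $V(0)=V'(0)=0$. The constant $\sigma$ is the vacuum norm. As in Refs. \cite{Lessa,Zubair}, we consider the KR field in its vacuum,
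\begin{equation}
dB=0,\qquad B_{\mu\nu}B^{\mu\nu}=2\sigma. \label{vac}
\end{equation}
The kinetic and potential terms then have zero first variation. Varying $g^{\mu\nu}$ and $B_{\mu\nu}$, and imposing Eq. (\ref{vac}) afterwards, gives
\begin{align}
&ZG_{\mu\nu}+2\xi_3RN_{\mu\nu}+\xi_2\Big[2N_{(\mu}{}^\alpha R_{\nu)\alpha}+B^\alpha{}_\mu B^\beta{}_\nu R_{\alpha\beta}-D_{\mu\nu}+\tfrac12g_{\mu\nu}\big(\nabla_\alpha\nabla_\beta N^{\alpha\beta}-N^{\alpha\beta}R_{\alpha\beta}\big)\Big]=0, \label{geq}\\
&\xi_2\big(R_\mu{}^\alpha B_{\alpha\nu}+B_{\mu\alpha}R^\alpha{}_\nu\big)+2\xi_3RB_{\mu\nu}=0, \label{beq}
\end{align}
where
\begin{equation}
Z=1+2\xi_3\sigma,\qquad D_{\mu\nu}=\nabla_\alpha\nabla_{(\mu}N_{\nu)}{}^\alpha-\tfrac12\Box N_{\mu\nu}.
\end{equation}
By a \emph{vacuum solution} we mean a pair $(g,B)$ satisfying Eqs. (\ref{vac})--(\ref{beq}). We assume $\xi_2\neq0$ throughout. The gravitational equations of Refs. \cite{Zubair,Liu} contain only $\xi_2$ and correspond to $\xi_3=0$.

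\subsection{Reduction of the Field Equations}
Write $\mathsf R$, $\mathsf B$ and $\mathsf N=-\mathsf B^2$ for the matrices $R^\mu{}_\nu$, $B^\mu{}_\nu$ and $N^\mu{}_\nu$. Suppose that
\begin{equation}
\mathsf{RB}+\mathsf{BR}=0,\qquad \xi_3R=0. \label{anti}
\end{equation}
These conditions imply Eq. (\ref{beq}), and they are equivalent to it when $\xi_3=0$. They also give $\mathsf{NR}=\mathsf{RN}=\mathsf{BRB}$. Since ${\rm tr}(\mathsf{BRB})={\rm tr}(\mathsf B^2\mathsf R)=-{\rm tr}(\mathsf{NR})$, we have
\begin{equation}
N^{\alpha\beta}R_{\alpha\beta}=0. \label{trNR}
\end{equation}
The first two terms in the bracket of Eq. (\ref{geq}) add up to $2\mathsf{NR}-\mathsf{BRB}=\mathsf{NR}$. The trace of $N_{\mu\nu}$ is constant, so $D^\mu{}_\mu=\nabla_\alpha\nabla_\beta N^{\alpha\beta}$. Hence Eq. (\ref{geq}) is the trace reversal of
\begin{equation}
Z\,\mathsf R=\xi_2(\mathsf D-\mathsf{NR}). \label{red0}
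\end{equation}
Now let $g_s$ be any family of metrics with $g_0=g$ and $\partial_s(g_s)_{\mu\nu}|_{s=0}=N_{\mu\nu}$. Because $N_{\mu\nu}$ has constant trace, $D_{\mu\nu}$ is the first variation of $R_{\mu\nu}$ along this family. Raising an index supplies the term $-\mathsf{NR}$. Therefore, under Eqs. (\ref{vac}) and (\ref{anti}), the field equations are equivalent to
\begin{equation}
Z\,\mathsf R[g]=\xi_2\frac{d}{ds}\mathsf R[g_s]\bigg|_{s=0}. \label{red}
\end{equation}
This relation is exact in the couplings.

As a check, take $\xi_3=0$, $\sigma<0$ and
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\big(d\theta^2+\sin^2\theta\,d\phi^2\big),\qquad B=\sqrt{-\sigma}\,dt\wedge dr.
\end{equation}
The metric $g+sN$ has its $(t,r)$ block multiplied by $1+s\sigma$. The $\theta\theta$ component of Eq. (\ref{red}) is then $1-(rf)'=\xi_2\sigma(rf)'$. With $\ell=-\xi_2\sigma$, we recover the BH of Ref. \cite{Yang},
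\begin{equation}
f=\frac{1}{1-\ell}-\frac{2M}{r},\qquad R=-\frac{2\ell}{(1-\ell)r^2}. \label{static}
\end{equation}

\subsection{Obstruction to Rotation in the Pseudo-Electric Vacuum}
We first ask whether this BH can be given a spin. Keep $\xi_3=0$ and $\sigma<0$, and let $(g,B)$ be any vacuum solution with $B\wedge B=0$. We call such a field pseudo-electric. No symmetry is assumed for the moment.

In a suitable orthonormal frame, $B=\sqrt{-\sigma}\,e^0\wedge e^1$ and $N_{\mu\nu}=\sigma\Pi_{\mu\nu}$, where $\Pi$ projects onto the plane of $e_0,e_1$. For $i,j\in\{0,1\}$ and $I,J\in\{2,3\}$, define
\begin{equation}
K_{ijI}=g(\nabla_ie_j,e_I),\qquad K_{IJi}=g(\nabla_Ie_J,e_i),\qquad F_I=g([e_0,e_1],e_I)=2K_{[01]I}.
\end{equation}
Up to the symmetry of $\Pi$, the only nonzero components of $\nabla\Pi$ are $\nabla_i\Pi_{jI}=K_{ijI}$ and $\nabla_I\Pi_{Ji}=-K_{IJi}$. The components $(01I)$ and $(i23)$ of $dB=0$ read
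\begin{equation}
K^i{}_{iI}=0,\qquad K_{[IJ]i}=0. \label{closed}
\end{equation}
The first condition says that $\Pi^{\mu\nu}\nabla_\mu\Pi_\nu{}^\alpha=0$. The second says that the kernel of $B$ is tangent to a foliation by spacelike surfaces, which we call leaves. For the static BH they are the round spheres.

Contracting Eq. (\ref{red0}) with $\Pi$ and using Eq. (\ref{trNR}) gives $\Pi^{\mu\nu}D_{\mu\nu}=0$. We apply the Leibniz rule, the constancy of $\Pi^{\mu\nu}\Pi_{\mu\nu}$ and Eq. (\ref{closed}) to find
\begin{align}
0&=\tfrac12\nabla_\alpha\Pi_{\mu\nu}\nabla^\alpha\Pi^{\mu\nu}-\nabla_\alpha\Pi_{\mu\nu}\nabla^\mu\Pi^{\alpha\nu}\nonumber\\
&=2K_{[ij]I}K^{[ij]I}+2K_{[IJ]i}K^{[IJ]i}=-(F_2)^2-(F_3)^2. \label{twist}
\end{align}
Thus the field equations force $F_I=0$.

Suppose now that $g$ and $B$ are invariant under an axial Killing field $\zeta$ and are smooth on its axis. At an axis point, the only timelike plane invariant under rotations is the tangent plane of the axis. The axis is therefore transverse to the leaves, and the leaves that meet it fill an open set. Each of them contains a fixed point and is mapped to itself by the rotations. So $g(\zeta,e_i)=0$ on this open set, and
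\begin{equation}
d\zeta^\flat(e_0,e_1)=-g(\zeta,[e_0,e_1])=-\zeta^IF_I=0.
\end{equation}
The left side is the Komar angular momentum density on a leaf. We have proved the following.

\medskip\noindent{\bf Result 1.} {\it For $\xi_3=0$, every pseudo-electric vacuum solution has $F_I=0$. If it is axisymmetric and smooth on the axis, then the Komar angular momentum of every closed leaf that meets the axis is zero.}\medskip

The condition $B\wedge B=0$ is automatic wherever $R\neq0$. Indeed, if $\mathsf B$ is invertible, Eq. (\ref{anti}) gives $\mathsf R=-\mathsf{BRB}^{-1}$ and hence $R=0$. By Eq. (\ref{static}), any smooth family of vacuum solutions through the static BH is therefore locally pseudo-electric for small values of its parameter.

The slowly rotating BH of Ref. \cite{Liu} has $e_0\propto\partial_t+\omega\partial_\phi$ and $e_1\propto\partial_r$ with $\omega=2Ma/r^3$. Its $F_3\propto\omega'$ is nonzero at first order in $a$. It solves the linearized equations, since Eq. (\ref{twist}) is quadratic, but it is not tangent to any family of exact vacuum solutions. A rotating vacuum solution needs a different two-form.

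\section{Rotating Black Hole in Kalb-Ramond Gravity}
The metric studied in Refs. \cite{Kumar,Zubair} is
\begin{align}
ds^2&=-\frac{\Delta}{\rho^2}\big(dt-a\sin^2\theta\,d\phi\big)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2+\frac{\sin^2\theta}{\rho^2}\big((r^2+a^2)d\phi-a\,dt\big)^2, \label{metric}\\
\Delta&=r^2+a^2-2Mr+\gamma r^{2-n},\qquad \rho^2=r^2+a^2\cos^2\theta,\qquad n=\frac2\lambda.
\end{align}
It is Kerr if $\gamma=0$ or $\lambda=2$. We treat $\lambda\neq0$ as a free number and do not assume its identification with a product of couplings, which came from the static ansatz of Ref. \cite{Lessa}.

With $W=(r^2+a^2)\partial_t+a\partial_\phi$ and $U=\partial_\phi+a\sin^2\theta\,\partial_t$, the inverse metric is
\begin{equation}
\rho^2g^{-1}=\Delta\,\partial_r^2-\frac{W^2}{\Delta}+\partial_\theta^2+\frac{U^2}{\sin^2\theta}, \label{inverse}
\end{equation}
where products of vectors are symmetric tensor products. We call ${\rm span}(\partial_r,W)$ the radial plane and ${\rm span}(\partial_\theta,U)$ the angular plane.

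For any metric of this form with $\Delta=r^2+a^2-2rm(r)$, the matrix $\mathsf R$ has the eigenvalue $\mu=2r^2m'/\rho^4$ on the angular plane and $R/2-\mu$ on the radial plane, where $R=2(rm)''/\rho^2$ \cite{GG,BEHM}. In our case,
\begin{equation}
\mu=\frac{\gamma(n-1)r^{2-n}}{\rho^4},\qquad R=(2-n)\frac{\rho^2}{r^2}\,\mu. \label{ricci}
\end{equation}

\subsection{Constraint on $\lambda$ from the Field Equations}
At each point, Eq. (\ref{beq}) is a linear algebraic equation for the six components of $B$. By Eq. (\ref{ricci}) it is diagonal in a frame adapted to the two planes, with the coefficients
\begin{align}
\text{angular area form:}\quad&2\mu\big[\xi_2+\xi_3(2-n)\rho^2/r^2\big],\label{c1}\\
\text{radial area form:}\quad&\mu\big[-2\xi_2+(\xi_2+2\xi_3)(2-n)\rho^2/r^2\big],\label{c2}\\
\text{four mixed components:}\quad&\tfrac12\mu\,(\xi_2+4\xi_3)(2-n)\rho^2/r^2.\label{c3}
\end{align}
Suppose that $\gamma\neq0$ and $n\neq1$, so that $\mu\neq0$. For $a\neq0$ the function $\rho^2/r^2$ is not constant on any open set. Since $\xi_2\neq0$, the coefficients (\ref{c1}) and (\ref{c2}) are nonzero on a dense open set. If $n\neq2$ and $\xi_2+4\xi_3\neq0$, the coefficient (\ref{c3}) is nonzero too, and $B$ vanishes by continuity. Equations (\ref{vac}) and (\ref{geq}) then give $\sigma=0$ and $G_{\mu\nu}=0$, which contradicts $\mu\neq0$.

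\medskip\noindent{\bf Result 2.} {\it Let $\xi_2+4\xi_3\neq0$, $a\neq0$, $\gamma\neq0$ and $\lambda\neq2$. If the metric (\ref{metric}) and some two-form are a vacuum solution on a nonempty open subset of $r>0$, then $\lambda=1$.}\medskip

For $\xi_3=0$ the three coefficients are $2\xi_2\mu$, $-n\xi_2\mu$ and $(2-n)\xi_2\mu/2$ at $a=0$, so the conclusion also holds in the static case.

\subsection{Exact Solution for $\lambda=1$}
For $\lambda=1$ the metric has the Kerr-Newman form, with $\gamma$ of either sign in place of the squared charge. Equation (\ref{ricci}) becomes
\begin{equation}
\mathsf R=\frac{\gamma}{\rho^4}\mathsf J,\qquad R=0, \label{KN}
\end{equation}
where $\mathsf J=-1$ on the radial plane and $\mathsf J=+1$ on the angular plane. The coefficients (\ref{c1})--(\ref{c3}) now allow exactly the mixed two-forms. For a constant $C>0$ we choose
\begin{equation}
B=\vartheta\wedge d\theta,\qquad \vartheta=C\big(dt-a\sin^2\theta\,d\phi\big)+\frac{P\rho^2}{\Delta}dr,\qquad P(r)=\sqrt{C^2+\sigma\Delta}. \label{B}
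\end{equation}
Every term of $d\vartheta$ contains $d\theta$, so $dB=0$. The forms $\vartheta$ and $d\theta$ are orthogonal, with squared norms $\rho^2(P^2-C^2)/\Delta=\sigma\rho^2$ and $1/\rho^2$. Hence $B_{\mu\nu}B^{\mu\nu}=2\sigma$. Since $B$ is mixed, it anticommutes with $\mathsf J$, and Eq. (\ref{anti}) holds.

It remains to verify Eq. (\ref{red}). With both indices raised,
\begin{equation}
\rho^2N=\Big(P\,\partial_r-\frac{C}{\Delta}W\Big)^2+\sigma\,\partial_\theta^2 .
\end{equation}
Near any point with $\Delta\neq0$ and $\sin\theta\neq0$, define $g_s^{-1}=g^{-1}-sN$ for small $s$. This family has $\partial_s(g_s)_{\mu\nu}|_{s=0}=N_{\mu\nu}$. Put
\begin{equation}
p=1-s\sigma,\qquad \Delta_s=\Delta-\frac{sC^2}{p},\qquad j(r)=\frac{sCP}{p\Delta\Delta_s}.
\end{equation}
We have the identities $\Delta-sP^2=p\Delta_s$ and $(\Delta+sC^2)(\Delta-sP^2)+s^2C^2P^2=p\Delta^2$. Completing the square in $\partial_r$ then gives
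\begin{equation}
\rho^2g_s^{-1}=p\Delta_s(\partial_r+jW)^2-\frac{W^2}{\Delta_s}+p\,\partial_\theta^2+\frac{U^2}{\sin^2\theta}. \label{gs}
\end{equation}
Introduce the local coordinates
\begin{equation}
t'=\sqrt p\,\Big(t-\int(r^2+a^2)j\,dr\Big),\qquad \phi'=\sqrt p\,\Big(\phi-a\int j\,dr\Big).
\end{equation}
In them, $\partial_r+jW$ is the radial coordinate vector, $W=\sqrt p\,W'$ and $U=\sqrt p\,U'$. So Eq. (\ref{gs}) is $p$ times Eq. (\ref{inverse}), with $\gamma$ replaced by $\gamma-sC^2/p$. The radial and angular planes do not change with $s$, and neither does $\mathsf J$. Multiplying an inverse metric by a constant multiplies $\mathsf R$ by that constant. Thus Eq. (\ref{KN}) gives
\begin{equation}
\mathsf R[g_s]=\frac{p\gamma-sC^2}{\rho^4}\mathsf J=\frac{\gamma-s(\sigma\gamma+C^2)}{\rho^4}\mathsf J .
\end{equation}
All components of Eq. (\ref{red}) reduce to the single condition $Z\gamma=-\xi_2(\sigma\gamma+C^2)$.

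\medskip\noindent{\bf Result 3.} {\it Let $1+(\xi_2+2\xi_3)\sigma\neq0$. For all $M$, $a$ and $C>0$, the metric (\ref{metric}) with
\begin{equation}
\lambda=1,\qquad \gamma=-\frac{\xi_2C^2}{1+(\xi_2+2\xi_3)\sigma}, \label{gamma}
\end{equation}
together with the two-form (\ref{B}), is an exact vacuum solution off the axis, wherever $C^2+\sigma\Delta>0$.}\medskip

No Maxwell field is present. The size of $\gamma$ is set by the integration constant $C$ and its sign by the couplings. Horizons lie at $r_\pm=M\pm\sqrt{M^2-a^2-\gamma}$. In the ingoing coordinates $dv=dt+(r^2+a^2)dr/\Delta$ and $d\varphi=d\phi+a\,dr/\Delta$, the field is
\begin{equation}
B=\Big(Ck+\frac{\sigma\rho^2}{P+C}dr\Big)\wedge d\theta,\qquad k=dv-a\sin^2\theta\,d\varphi . \label{Bin}
\end{equation}
The solution therefore extends smoothly through the future horizon. The limit $C=0$, $\sigma>0$ is the meridional field considered in the Palatini theory in Ref. \cite{Araujo}, which diverges there.

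For $\sigma\geq0$ the solution reaches infinity. For $\sigma<0$ it ends at a finite radius. On the axis the metric is smooth, while $B$ is bounded but depends on the direction of approach. For $\sigma\neq0$ the same is true of $N_{\mu\nu}$, so the axis is a line defect on which we do not claim the field equations. For $\sigma=0$ the defect can be removed, as we show next.

\subsection{Smooth Black Holes with a Null Kalb-Ramond Field}
Let $\sigma=0$, and let $y(\theta,\varphi)$ be any smooth function on the unit sphere. Set
\begin{equation}
g=\bar g+\frac{2Mr-\Gamma}{\rho^2}\,k^2,\qquad B=k\wedge dy,\qquad \Gamma=-\xi_2\bigg[(\partial_\theta y)^2+\frac{(\partial_\varphi y)^2}{\sin^2\theta}\bigg], \label{hair}
\end{equation}
where
\begin{equation}
\bar g=-k^2+2k\,(dr-a\sin^2\theta\,d\varphi)+\rho^2\big(d\theta^2+\sin^2\theta\,d\varphi^2\big)
\end{equation}
is the flat metric in ingoing spheroidal coordinates. For constant $\Gamma=\gamma$, this is the Kerr-Schild form of the metric (\ref{metric}) with $\lambda=1$. In both $g$ and $\bar g$, the vector dual to $k$ is $\partial_r$. It is null, geodesic and affinely parametrized.

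The form $dk$ is proportional to $d\theta\wedge d\varphi$, so $dB=dk\wedge dy=0$. Since $k$ is null and orthogonal to $dy$, we have $B_{\mu\nu}B^{\mu\nu}=0$ and
\begin{equation}
\xi_2N=\Gamma h,\qquad h=-\frac{k^2}{\rho^2},\qquad g=g_{\rm Kerr}+\xi_2N .
\end{equation}

We use the linearity of the Kerr-Schild Ricci tensor \cite{GG}. If $Q$ is a function times $k^2$, with $k$ null and geodesic, then in Cartesian coordinates of $\bar g$
\begin{equation}
R^\mu{}_\nu[\bar g+Q]=\mathcal L[Q]^\mu{}_\nu:=\tfrac12\partial_\alpha\big(\partial^\mu Q^\alpha{}_\nu+\partial_\nu Q^{\alpha\mu}-\partial^\alpha Q^\mu{}_\nu\big),
\end{equation}
with the indices on the right moved by $\bar g$. The Kerr metric is Ricci flat, so $\mathsf R[g+sN]=(\xi_2+s)\mathcal L[N]$. Since $Z=1$, this proves Eq. (\ref{red}).

We must still check Eq. (\ref{anti}). The volume density is $\rho^2\sin\theta$, so $\partial_r/\rho^2$ has zero divergence. Also $k$ is affinely geodesic and $\partial_r\Gamma=0$. Hence $h$ and $\Gamma h$ are both divergence free, and $\mathcal L$ acts on them as $-\frac12\partial_\alpha\partial^\alpha$. Equation (\ref{KN}) gives $\mathcal L[h]=\mathsf J/\rho^4$, and therefore
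\begin{equation}
R^\mu{}_\nu=\frac{\Gamma}{\rho^4}J^\mu{}_\nu-\tfrac12(\partial_\alpha\partial^\alpha\Gamma)h^\mu{}_\nu-\partial^\alpha\Gamma\,\partial_\alpha h^\mu{}_\nu=\frac{\Gamma}{\rho^4}J^\mu{}_\nu+k^\mu X_\nu+X^\mu k_\nu .
\end{equation}
Here $X_\nu$ is a combination of $k_\nu$ and $\partial^\alpha\Gamma\,\partial_\alpha k_\nu$, so $k^\nu X_\nu=0$. It follows that $R=0$ and $\mathsf Rk=-(\Gamma/\rho^4)k$.

Let $Y$ be the vector dual to $dy$. It is orthogonal to $k$, so it is the sum of a vector in the angular plane and a multiple of $k$. Thus $\mathsf RY$ equals $(\Gamma/\rho^4)Y$ up to a multiple of $k$. With indices raised, $\mathsf{RB}+\mathsf{BR}$ is the bivector
\begin{equation}
(\mathsf Rk)\wedge Y+k\wedge(\mathsf RY)=0,
\end{equation}
which proves Eq. (\ref{anti}).

Both $g$ and $B$ are smooth for $r>0$, including the axis, and $g-g_{\rm Kerr}=O(r^{-2})$ in Cartesian components. Moreover, $\rho^2g^{rr}=r^2-2Mr+a^2+\Gamma$. If $M>0$ and $a^2+\max\Gamma<M^2$, then $dr$ is timelike on $r=M$. It is negative on the future directed null vector $-\partial_r$, and hence on every future directed causal vector there. No signal from $r<M$ can reach infinity.

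\medskip\noindent{\bf Result 4.} {\it For $\sigma=0$, any $\xi_3$ and any smooth function $y$ on the sphere, Eq. (\ref{hair}) is an exact, stationary, asymptotically flat vacuum solution that is smooth for $r>0$. It is a BH whenever $M>0$ and $a^2+\max\Gamma<M^2$.}\medskip

For example, $y=C\cos\theta$ gives $\Gamma=-\xi_2C^2\sin^2\theta$. In all these solutions $B$ decays as $1/r$, so the preferred directions fade away from the BH.

The Lipschitz function $y=C\theta$ gives back Result 3 at $\sigma=0$. In that case $B$ is bounded and closed as a distribution, and $N_{\mu\nu}$ is smooth. The field equations therefore hold across the axis in the weak sense, with no line source. If we smooth $y$ within an arbitrarily small angle of the poles, we obtain a smooth exact solution whose metric equals (\ref{metric}) with $\lambda=1$ outside two thin cones.

\subsection{Null Geodesics and Shadow}
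We now take $\lambda=1$, $M=1$ and $a\geq0$, and let light follow the null geodesics of $g$. Kerr-Newman shadows are well studied for both signs of the charge term \cite{Zakharov,Ghosh,AE}. For the comparison with data we need an estimate that is uniform in the spin, and we derive one here.

The radial potential for impact parameters $\xi,\eta$ is \cite{Carter}
\begin{equation}
\mathcal R(r)=(r^2+a^2-a\xi)^2-\Delta\big(\eta+(\xi-a)^2\big).
\end{equation}
An observer at inclination $\theta_0$ uses the celestial coordinates $\alpha=-\xi\csc\theta_0$ and $\beta^2=\eta+a^2\cos^2\theta_0-\xi^2\cot^2\theta_0$. Define
\begin{equation}
u=a\sin\theta_0,\quad x=\alpha+u,\quad q=\sqrt{x^2+\beta^2},\quad w=\sqrt\Delta,\quad \delta=\sqrt{1-a^2-\gamma},\quad S=\sqrt{2-\gamma}.
\end{equation}
Then $\eta+(\xi-a)^2=q^2$. A ray is captured when $\mathcal R>0$ for all $r>r_+$. Since $r^2+a^2-a\xi$ is positive at large $r$, the shadow is the set
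\begin{equation}
qw-ux+u^2<\Phi(w):=r^2+a^2=w^2+2\sqrt{w^2+\delta^2}+S^2\qquad\text{for all }w>0. \label{shadow}
\end{equation}
It is convex, because it is an intersection of convex sets. For $u=0$ it is a disc of radius
\begin{equation}
R_0(a,\gamma)=\min_{w>0}\frac{\Phi(w)}{w}.
\end{equation}
As $\Phi$ increases with $\delta$, we have $2+2S\leq R_0(a,\gamma)\leq R_0(0,\gamma)$. For general $u$, we write the area of the shadow as $\pi R_A^2$.

For an upper bound, note that $\Phi(w)=\min_{\tau>0}(\kappa w^2+\nu)$, where $\kappa=1+1/\tau$ and $\nu=S^2+\tau+\delta^2/\tau$. Exchanging the two minima gives $R_0^2=\min_\tau4\kappa\nu$. Choosing $w=q/2\kappa$ in Eq. (\ref{shadow}) places the shadow inside the disc
\begin{equation}
(x-2\kappa u)^2+\beta^2\leq4\kappa\Big(S^2+\tau+\frac{\delta^2+u^2}{\tau}\Big).
\end{equation}
Since $\delta^2+u^2=1-a^2\cos^2\theta_0-\gamma$, minimizing over $\tau$ yields $R_A\leq R_0(a\cos\theta_0,\gamma)$.

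For a lower bound, let $w_0$ minimize $\Phi/w$ and put $(c_1,c_2)=(w_0,\delta)/\sqrt{w_0^2+\delta^2}$. The Cauchy-Schwarz inequality gives
\begin{equation}
\Phi(w)\geq w^2+2c_1w+T^2,\qquad T^2=S^2+2c_2\delta\geq S^2.
\end{equation}
The two sides are tangent at $w_0$, so $w_0=T$ and $R_0=2c_1+2T$. Maximizing over $w$ in Eq. (\ref{shadow}), we see that the shadow contains the set $(q-2c_1)^2-4ux+4u^2<4T^2$.

Use polar coordinates $(z,\psi)$ centred at $(x,\beta)=(2u,0)$. Then $z^2=q^2-4ux+4u^2$ and $q\geq z+2u\cos\psi$. So the shadow contains every point with $(z-2c_1)^2<4T^2(1+e\cos\psi)$, where $e=2c_1u/T^2$. We have $e\leq1$ because $2u\leq1+a^2\leq S^2$. By convexity, the closure of the shadow contains the whole region bounded by
\begin{equation}
z=2c_1+2T\sqrt{1+e\cos\psi}.
\end{equation}
The mean of $\sqrt{1+e\cos\psi}$ over $\psi$ is a series in $e^2$ whose nonconstant terms are negative. At $e=1$ it equals $2\sqrt2/\pi>9/10$, so it is at least $1-e^2/10$. Averaging $z^2$ gives $R_A^2\geq R_0^2-\frac45c_1Te^2$. With $c_1\leq1$ and $T\geq S$, we conclude that
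\begin{equation}
R_0(a,\gamma)^2-\frac{16a^2\sin^2\theta_0}{5(2-\gamma)^{3/2}}\;\leq\;R_A^2\;\leq\;R_0(a\cos\theta_0,\gamma)^2 \label{bounds}
\end{equation}
for every inclination and all $a^2+\gamma\leq1$.

\section{Comparison with EHT Data}
The angular diameter of the shadow is $\theta_d=2R_A\theta_g$, where $\theta_g=M/d$ and $d$ is the distance. We adopt the inputs of Ref. \cite{Zubair}. As in that work, we identify the quoted diameter with $\theta_d$ and neglect the errors in mass and distance.

Suppose that the data require $R_-\leq R_A\leq R_+$. The upper bound in Eq. (\ref{bounds}) gives $R_0(0,\gamma)\geq R_-$. The static radius decreases with $\gamma$, and in terms of the photon sphere radius $r_{ph}\geq2$ it is given by
\begin{equation}
R_0(0,\gamma)^2=\frac{2r_{ph}^3}{r_{ph}-1},\qquad \gamma=\frac{r_{ph}(3-r_{ph})}{2}. \label{upper}
\end{equation}
In the lower bound we use $R_0\geq2+2S$, $a^2\leq S^2-1$ and $(S^2-1)/S^3\leq2/(3\sqrt3)$. This gives $R_A^2\geq4(1+S)^2-\frac54\sin^2\theta_0$, and hence
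\begin{equation}
\gamma\geq2-\bigg(\frac12\sqrt{R_+^2+\frac54\sin^2\theta_0}-1\bigg)^2. \label{lower}
\end{equation}
Neither limit depends on the spin. The upper limit is attained at $a=0$. We do not claim that the lower limit is optimal.

\subsection{Constraints on Parameters from M87*}
For $M=6.5\times10^9M_\odot$ and $d=16.8\,$Mpc we have $\theta_g=3.819\,\mu$as. The diameter $42\pm3\,\mu$as \cite{M87} gives $R_-=5.106$ and $R_+=5.892$. Equation (\ref{upper}) requires $r_{ph}>2.93$. Together with Eq. (\ref{lower}) at $\theta_0=17^\circ$, this yields
\begin{equation}
-1.81<\frac{\gamma}{M^2}<0.103 . \label{M87b}
\end{equation}

\subsection{Constraints on Parameters from Sgr A*}
For $M=4\times10^6M_\odot$ and $d=8\,$kpc we have $\theta_g=4.935\,\mu$as. The diameter $48.7\pm7\,\mu$as \cite{SgrA} gives $R_-=4.225$ and $R_+=5.643$. Now $r_{ph}>2.21$, and at $\theta_0=50^\circ$ we obtain
\begin{equation}
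-1.44<\frac{\gamma}{M^2}<0.873 . \label{SgrAb}
\end{equation}
If the inclination is left free, the lower limit becomes $-1.53$.

Through Eq. (\ref{gamma}), these intervals bound the amplitude of the KR field around each BH. The constant $C$ may differ between the two sources, but within this family the sign of $\gamma$ is the same for both. The shadow does not measure $\xi_2$ and $C$ separately.

The intervals depend on the adopted errors, and including the mass uncertainty would widen them. Other analyses of the charge term, such as the static one of Zakharov \cite{Zakharov} and the rotating one of Ghosh and Afrin \cite{Ghosh}, also become constraints on the KR field through Eq. (\ref{gamma}).

\section{Conclusion}
We have constrained the rotating BH of KR gravity first by the vacuum field equations and then by the EHT data. Our findings are as follows.

\begin{itemize}
\item For $\xi_2+4\xi_3\neq0$, a non-Kerr member of the rotating power-law family can be a vacuum solution only at $\lambda=1$. The regions allowed in Refs. \cite{Kumar,Zubair} therefore reduce to their $\lambda=1$ sections and Kerr.

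\item At $\lambda=1$ the metric is an exact solution for every spin, with the two-form (\ref{B}) and with $\gamma$ given by Eq. (\ref{gamma}). For positive vacuum norm it has a line defect on the axis. For zero norm it needs no line source.

\item For zero norm there is also a family of smooth rotating BHs labelled by an arbitrary function on the sphere.

\item For $\xi_3=0$, a smooth axisymmetric pseudo-electric vacuum has no angular momentum on its closed leaves that meet the axis. Any exact continuation of the known slowly rotating solution must excite $H$ or leave the minimum of the potential.

\item With the inputs of Ref. \cite{Zubair}, both M87* and Sgr A* confine $\gamma$ to finite intervals, Eqs. (\ref{M87b}) and (\ref{SgrAb}), for all spins.
\end{itemize}

We have not studied the stability of these solutions. It also remains open whether other exponents occur at $\xi_2+4\xi_3=0$ or outside the vacuum (\ref{vac}), and whether the metric theory has a rotating BH with positive vacuum norm and a smooth axis.

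\begin{thebibliography}{99}
\bibitem{M87} Event Horizon Telescope Collaboration, Astrophys. J. Lett. {\bf 875}, L1 (2019).
\bibitem{SgrA} Event Horizon Telescope Collaboration, Astrophys. J. Lett. {\bf 930}, L12 (2022).
\bibitem{KR} M. Kalb and P. Ramond, Phys. Rev. D {\bf 9}, 2273 (1974).
\bibitem{ABK} B. Altschul, Q. G. Bailey and V. A. Kosteleck\'y, Phys. Rev. D {\bf 81}, 065028 (2010).
\bibitem{Lessa} L. A. Lessa, J. E. G. Silva, R. V. Maluf and C. A. S. Almeida, Eur. Phys. J. C {\bf 80}, 335 (2020).
\bibitem{Kumar} R. Kumar, S. G. Ghosh and A. Wang, Phys. Rev. D {\bf 101}, 104001 (2020).
\bibitem{Zubair} M. Zubair, M. A. Raza and E. Maqsood, arXiv:2310.12325.
\bibitem{Tokgoz} G. Tokg\"oz and \.I. Sakall{\i}, arXiv:2608.00305.
\bibitem{Nengroo} T. A. Nengroo, S. U. Islam and S. G. Ghosh, arXiv:2604.13494.
\bibitem{Yang} K. Yang, Y.-Z. Chen, Z.-Q. Duan and J.-Y. Zhao, Phys. Rev. D {\bf 108}, 124004 (2023).
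\bibitem{Liu} W. Liu, D. Wu and J. Wang, arXiv:2407.07416.
\bibitem{Murodov} S. Murodov et al., arXiv:2608.11962.
\bibitem{Araujo} A. A. Ara\'ujo Filho, arXiv:2610.13814.
\bibitem{FT} F. Filippini and G. Tasinato, JCAP {\bf 01}, 033 (2018).
\bibitem{Fernandes} P. G. S. Fernandes, arXiv:2601.21163.
\bibitem{GG} M. G\"urses and F. G\"ursey, J. Math. Phys. {\bf 16}, 2385 (1975).
\bibitem{BEHM} A. Burinskii, E. Elizalde, S. R. Hildebrandt and G. Magli, Phys. Rev. D {\bf 65}, 064039 (2002).
\bibitem{Zakharov} A. F. Zakharov, arXiv:2108.01533.
\bibitem{Ghosh} S. G. Ghosh and M. Afrin, arXiv:2206.02488.
\bibitem{AE} L. Amarilla and E. F. Eiroa, Phys. Rev. D {\bf 85}, 064019 (2012).
\bibitem{Carter} B. Carter, Phys. Rev. {\bf 174}, 1559 (1968).
\end{thebibliography}

\end{document}
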